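\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medbreak}
\newcommand{\V}{{\bf V}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\W}{{\bf W}}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\cal M}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\begin{document}
\title{The Mean Value of Carmichael's Function\\ and Arnold's Problem on Multiplicative Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(n)$ be the exponent of the group of units modulo $n$. We prove that, as $x\to\infty$,
$$\sum_{n\le x}\lambda(n)\sim\frac{\pi^2}{12}\,\frac{x^2}{\log x}\,F(\log\log x),$$
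where $F$ is an entire function whose coefficients are explicit Euler products. This sum was previously known only to within a factor $\exp(o(\log\log x/\log\log\log x))$. We prove a formula of the same shape for the average order of a unit modulo $n$. Assuming GRH, we do so for the order of a fixed integer, which is Arnold's problem; here the upper bound is unconditional. The last two sums equal the first times $(\log\log\log x)^{-1/2+o(1)}$.
\end{abstract}
\noindent{\bf Keywords and phrases}: {\em Carmichael function, multiplicative order, least common multiple}

\section{Introduction}

Our subject is the group $({\mathbb Z}/n{\mathbb Z})^\times$ and the orders of its elements. Write ${\rm ord}_n(g)$ for the order of $g$ in this group, $\lambda(n)$ for the largest order that occurs, and $u(n)$ for the average of the orders. Fix an integer $g$ with $|g|\ge2$, and put
$$S_C(x)=\sum_{n\le x}\lambda(n),\qquad S_U(x)=\sum_{n\le x}u(n),\qquad
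S_G(x)=\sum_{\substack{n\le x\\ (n,g)=1}}{\rm ord}_n(g).$$
We call these cases C, U and G, and omit the subscript from statements that apply to all three. The letters $p,q,\ell$ denote primes, and $\log_j$ is the $j$-fold iterated logarithm.

Erd\H os, Pomerance and Schmutz \cite{EPS} proved that
\begin{equation}\label{old}
S_C(x)=\frac{x^2}{\log x}\exp\Bigl((B+o(1))\frac{\log_2x}{\log_3x}\Bigr),\qquad
B={\rm e}^{-\gamma}\prod_\ell\Bigl(1-\frac1{(\ell-1)^2(\ell+1)}\Bigr).
\end{equation}
Luca and Shparlinski \cite{LS} obtained the same estimate for $S_U$; see also Kim \cite{Kim}. Arnold \cite{Arnold} raised the question of an asymptotic formula for $S_G(x)$, and conjectured that it is a constant times $x^2/\log x$. Assuming the Generalized Riemann Hypothesis (GRH), Shparlinski \cite{Shp} showed that this is too small, and Kurlberg and Pomerance \cite{KP} showed that $S_G$ also satisfies (\ref{old}), even uniformly for $|g|\le\log x$. These results do not give the order of magnitude of any of the three sums, and do not distinguish between them. Our purpose is to prove an asymptotic formula for each.

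The formulas involve a random model for a prime. A {\em pair} $(A,I)$ consists of two formal products $A=\prod\ell^{a_\ell}$ and $I=\prod\ell^{b_\ell}$ with $0\le b_\ell\le a_\ell<\infty$. One should think of $A$ as $p-1$, and of $A/I$ as an order modulo $p$. Let $\sigma$ be a Haar-random element of ${\rm Gal}(\overline\Q/\Q)$, let $\zeta_d$ be a primitive $d$th root of unity, and for $e\mid d$ let $K_{d,e}=\Q(\zeta_d,g^{1/e})$. The {\em model pair} $\xi=(A,I)$ has $d\mid A$ if and only if $\sigma$ fixes $\zeta_d$. Its second entry depends on the case.
\begin{itemize}
\item[C:] $I=1$.
\item[U:] Given $A$, the $b_\ell$ are independent, and $b_\ell\ge j$ has probability $\ell^{-j}$ for $j\le a_\ell$.
\item[G:] $e\mid I$ if and only if $\sigma$ is the identity on $K_{e,e}$.
\end{itemize}
For a list $\Xi$ of pairs with exponents $a_{i\ell},b_{i\ell}$, define
\begin{equation}\label{Rdef}
\R(\Xi)=\prod_\ell\ell^{\,\max_i(a_{i\ell}-b_{i\ell})-\sum_ia_{i\ell}}\in[0,1].
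\end{equation}
Formally, this is $\lcm(A_i/I_i)/\prod A_i$. With independent model pairs $\xi^{(i)}$, let
$$\rho_k=\E\,\R(\xi^{(1)},\dots,\xi^{(k)}),\qquad F(t)=\sum_{k\ge0}\rho_{k+1}\frac{t^k}{k!}.$$
In case C we shall see that
\begin{equation}\label{euler}
\rho_k=\prod_\ell\Bigl(1-\frac{\ell}{\ell^2-1}\Bigr)^k
\Biggl(1+\sum_{j\ge1}\varphi(\ell^j)\biggl[1-\Bigl(1-\frac{\ell^{2-2j}}{\ell^2-\ell-1}\Bigr)^k\biggr]\Biggr).
\end{equation}
Set $g=1$ in cases C and U. The main result, Theorem \ref{main}, is that
$$S(x)=\Bigl(\frac12+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr)\Bigr)\prod_{p\nmid g}\Bigl(1-\frac1{p^2}\Bigr)^{-1}\frac{x^2}{\log x}\,F(\log_2x).$$
As in \cite{KP}, GRH is needed only for the lower bound in case G. Corollary \ref{second} gives the next terms of the exponent in (\ref{old}). Theorem \ref{compare} shows that $S_U/S_C$ and $S_G/S_C$ tend to zero, and determines the rate.

The method comes from Schmutz's paper \cite{Sch} on the expected order of a unitary matrix. He splits a characteristic polynomial into a factor that already determines the relevant least common multiple and a redundant cofactor. A submultiplicative inequality then lets him sum over the cofactor separately. We do the same for integers, and we compute the total weight of the cofactors instead of bounding it. This is the source of the factor $\zeta(2)$. Majorizing a least common multiple by ignoring all but finitely many primes is a device from \cite{Stong,Sch}, and a related one appears in \cite{EPS}. We also use logarithmic weights as in Wirsing \cite{Wirsing}, Hooley's treatment of large indices \cite{Hooley}, and Lindeberg's method of replacing variables one at a time. For a fixed number of uniformly random integers, products like (\ref{Rdef}) are studied in \cite{BMR}.

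Throughout, $x$ is large and implied constants depend at most on $g$. {\em A statement marked $(*)$ assumes, in case G only, GRH for the Dedekind zeta functions of the fields $K_{d,e}$.} The remaining notation is collected here for reference.
\begin{itemize}
\item $\beta_\ell=1-\ell/(\ell^2-1)$.
\item $c(M)=\E H_M(\xi)$, where $\xi$ is a model pair.
\item $\delta(d,e)=\PP(d\mid A\text{ and }e\mid I)$ for a model pair, where $e\mid d$.
\item $\epsilon=\log_2L/\log L$, where $L=\log_2x$.
\item $H_M(A,I)=\prod_{\ell\le z}\ell^{-\min(a_\ell,\,b_\ell+v_\ell(M))}$. Here $v_\ell(M)$ is the exponent of $\ell$ in the integer or formal product $M$.
\item $i_p=(p-1)/\V(p)$, and $\xi_p$ is the pair $(p-1,i_p)$. Within a list of pairs, a squarefree integer $m$ stands for the $\xi_p$ with $p\mid m$.
\item $M(\Xi)=\lcm(A_i/I_i)$. Thus $M(m)=\V(m)$ for squarefree $m$.
\item $\M(s,t)$: the squarefree integers, including 1, whose prime factors lie in $(s,t]$.
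\item $\omega(m)$: the number of distinct prime factors of $m$.
\item $Q=\lcm(1,2,\dots,\lfloor w\rfloor)$.
\item $\V(n)$ is $\lambda(n)$ in case C and ${\rm ord}_n(g)$ in case G. In case U it is the order modulo $n$ of one Haar-random element of $\widehat{\mathbb Z}^\times$, independent of all model pairs. Sums over arguments of $\V$ run over integers coprime to $g$. Thus $S(x)=\sum_{n\le x}\E\V(n)$.
\item $w=L^{1/4}$, $z=L^{10}$, $y=\exp((\log L)^3)$, $y_1=\exp(y)$, $x_0=x^{1/\log L}$.
\item $\W(n)=\V(n)c(\V(n))/n^2$.
\item $\X(\Xi)$: the product (\ref{Rdef}) restricted to $\ell\le z$. It is 1 for the empty list.
\item $\Y(m)=\X(m)c(\V(m))$ for squarefree $m$.
\item $Z(t)=\sum_{m\in\M(y,t)}\E\Y(m)/m$.
\item $\zeta^{(g)}=\prod_{p\nmid g}(1-p^{-2})^{-1}$.
\end{itemize}

\section{Reduction from $\V$ to $\X$}

We first record some properties of the model and show that it describes a single prime accurately. We then bound $S(x)$ from both sides by sums in which the cutoff $n\le x$ is no longer important.

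Clearly $\V(m)$ divides both $\varphi(m)$ and $\V(mn)$, and $\V(mn)=\lcm(\V(m),\V(n))$ for coprime $m,n$. Reduction of units from modulus $mn$ to modulus $m$ has a kernel of order at most $n$. Therefore
\begin{equation}\label{kernel}
\V(mn)\le n\V(m)\qquad\text{for all }m,n.
\end{equation}
In case U, the values of $\V$ at pairwise coprime arguments are independent. For squarefree $m$ we have $\V(m)/\varphi(m)=\R(m)\le\X(m)$. The identity $\max(v,a-b)-v-a=-\min(a,b+v)$ gives, for any pair $\xi'$,
\begin{equation}\label{rec}
\X(\Xi,\xi')=\X(\Xi)\,H_{M(\Xi)}(\xi').
\end{equation}
In particular, lengthening a list cannot increase $\X$. Similarly, replacing $M$ by a multiple cannot increase $c(M)$. Finally, since $\sum_{y<p\le x}1/p\le L$,
\begin{equation}\label{tail}
\sum_{m\in\M(y,x),\ \omega(m)>L^2}\frac1m\ \le\ \sum_{k>L^2}\frac{L^k}{k!}\ \ll\ \exp(-L).
\end{equation}

\begin{lemma}\label{model}
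There are a constant $C_0\ge1$ and a finite set ${\cal B}$ of primes, empty in cases C and U, for which the model pair has the following properties.
\begin{itemize}
\item[(a)] The $a_\ell$ are independent, $\PP(a_\ell=j)=\ell^{-j}$ for $j\ge1$, and $\E\ell^{-a_\ell}=\beta_\ell$.
\item[(b)] Given $A$, the probability that $e$ divides $I$ is at most $C_0/e$.
\item[(c)] The components $(a_\ell,b_\ell)$ with $\ell\notin{\cal B}$ are independent of each other and of the family indexed by ${\cal B}$. They have the same law in case G as in case U.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $\PP(d\mid A)=1/\varphi(d)$. The other parts need proof only in case G, where $\delta(d,e)=1/[K_{d,e}:\Q]$. Let $h_0$ be the largest integer for which $|g|$ is an $h_0$th power.

Wagstaff's formula \cite[Proposition 4.1]{Wag} implies $[K_{d,d}:\Q]\ge d\varphi(d)/(2h_0)$. Since $[K_{d,d}:K_{d,e}]\le d/e$, we get $[K_{d,e}:\Q(\zeta_d)]\ge e/(2h_0)$. So, given the restriction of $\sigma$ to $\Q(\zeta_d)$, the event $e\mid I$ has probability at most $2h_0/e$. Letting $d$ run through the factorials proves (b).

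Let ${\cal B}$ consist of the primes dividing $2gh_0$. Write $d=d_0d_1$ and $e=e_0e_1$, where $d_0,e_0$ are the parts composed of primes in ${\cal B}$. No prime ramifies in both $K_{d_0,e_0}$ and $\Q(\zeta_{d_1})$, so $[K_{d,e_0}:K_{d_0,e_0}]=\varphi(d_1)$. For $\ell\notin{\cal B}$ the polynomial $X^\ell-g$ is irreducible over $\Q$ with nonabelian splitting field, so it has no root in $\Q(\zeta_d)$. By Capelli's theorem, $X^{e_1}-g$ is irreducible over $\Q(\zeta_d)$. The degree $[K_{d,e_0}:\Q(\zeta_d)]$ divides $e_0$, which is prime to $e_1$. Hence $\delta(d,e)=\delta(d_0,e_0)/(e_1\varphi(d_1))$. The numbers $\delta(d,e)$ determine the law of $\xi$, and (c) follows.
\end{proof}

Part (a) and Mertens' theorem give a bound that will be used often:
\begin{equation}\label{clow}
1\ge c(M)\ge\prod_{\ell\le z}\beta_\ell\gg\frac1{\log L}\qquad\text{for every }M.
\end{equation}

\begin{lemma}\label{equi}
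Let $N(t;d,e)=\sum_{p\le t}\PP(d\mid p-1\text{ and }e\mid i_p)$, where $t$ is large.
\begin{itemize}
\item[(a)] For $D=(\log t)^{1/10}$, and $(*)$ for $D=t^{1/3}$,
$$\sum_{d\le D}\max_{e\mid d}|N(t;d,e)-\delta(d,e)\li t|\ll\frac t{(\log t)^3}.$$
\item[(b)] $(*)$ The expected number of $p\le t$ for which $i_p$ has a prime factor exceeding $z$ is
$$\ll\frac{t}{z\log t}+\frac{t\log_2t}{(\log t)^2}.$$
\end{itemize}
\end{lemma}
\begin{proof}
In case U we have $N(t;d,e)=\pi(t;d,1)/e$, and in case C only $e=1$ contributes. So in these cases (a) follows from the Bombieri--Vinogradov theorem.

In case G, $N(t;d,e)$ counts the primes $p\le t$, $p\nmid g$, that split completely in $K_{d,e}$. We use the following theorems of Lagarias and Odlyzko \cite[Theorems 1.1, 1.3, 1.4]{LO}, which incorporate Stark's bound for an exceptional zero. For a Galois field of degree $n>1$ and absolute discriminant $\Delta$, the number of completely split primes up to $t$ differs from $(\li t)/n$ by
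\begin{itemize}
\item $O(\sqrt t\,\log(t\Delta^{1/n})+\log\Delta)$, under GRH;
\item $O(t^{1-\vartheta}+t\exp(-c_1\sqrt{(\log t)/n}))$, provided $\log t\ge10n(\log\Delta)^2$.
\end{itemize}
Here $c_1>0$ is absolute and $\vartheta=\min(1/(4\log\Delta),\,c_1\Delta^{-1/n})$. The term $\log\Delta$ in the first bound may be omitted \cite[Th\'eor\`eme 4]{Serre}. Also, $\Delta^{1/n}$ is at most $n$ times the product of the ramified primes \cite[Section 1]{Serre}. For $K_{d,e}$ this gives $n\le d^2$ and $\Delta^{1/n}\le|g|d^3$. The error is therefore $O(\sqrt t\log t)$ for $d\le t$ under GRH, and $O(t\exp(-(\log t)^{1/3}))$ for $d\le(\log t)^{1/10}$ unconditionally. This proves (a).

Part (b) is trivial in case C. In case U, sum over $\ell>z$, using the Brun--Titchmarsh bound $N(t;\ell,\ell)\ll t/(\ell^2\log t)$ for $\ell\le\sqrt t$ and the bound $N(t;\ell,\ell)\le t/\ell^2$ otherwise. In case G we follow \cite{Hooley}. For $z<\ell\le\sqrt t/(\log t)^2$, sum the bound $N(t;\ell,\ell)\ll t/(\ell^2\log t)+\sqrt t\log t$. By Brun--Titchmarsh, the $\ell$ between $\sqrt t/(\log t)^2$ and $\sqrt t\log t$ account for $O(t\log_2t/(\log t)^2)$ primes. If a larger $\ell$ divides $i_p$, then $p$ divides $\prod_{j\le\sqrt t/\log t}(g^j-1)$, which has $O(t/(\log t)^2)$ prime factors.
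\end{proof}

\begin{lemma}\label{one}
Uniformly in $M$, for $y_1\le s\le t\le x$, and $(*)$ for $y\le s\le t\le x$,
\begin{equation}\label{recip}
\sum_{s<p\le t}\frac{\E H_M(\xi_p)}p=c(M)\bigl(\log_2t-\log_2s+O(1)\bigr).
\end{equation}
Unconditionally, and uniformly in $M$ and $x^{1/L}\le t\le x$,
\begin{equation}\label{big}
\sum_{p\le t}\E H_M(\xi_p)\,p\log p=(1+O(\epsilon))\,c(M)\frac{t^2}2.
\end{equation}
\end{lemma}
\begin{proof}
For any pair put $r_\ell=\min(a_\ell,b_\ell+v_\ell(M))$. For $\ell\le z$, let $j_\ell$ be the largest $j$ with $\ell^j\le z$, and set
$$f_\ell=1-\ell^{-\min(r_\ell,j_\ell)}=\sum_{j=1}^{j_\ell}(\ell^{1-j}-\ell^{-j})\,{\bf 1}(r_\ell\ge j).$$
If $H_M\ne\prod_{\ell\le z}(1-f_\ell)$, then $r_\ell>j_\ell$ for some $\ell$, and both numbers are at most $\ell^{-j_\ell}\le z^{-1/2}$. Let $\Sigma_j$ be the $j$th elementary symmetric function of the $f_\ell$, and let $J=\lceil\log L\rceil$. The Bonferroni inequalities give
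\begin{equation}\label{bonf}
\Bigl|H_M-\sum_{j<J}(-1)^j\Sigma_j\Bigr|\le\Sigma_J+z^{-1/2}.
\end{equation}
Each $\Sigma_j$ is a linear combination of the indicators of the events
$$d\mid A\quad\text{and}\quad \frac{d}{\gcd(d,M)}\,\Big|\,I\qquad(d\le z^j,\ \omega(d)=j),$$
with one coefficient in $[0,1]$ for each $d$. For the model pair, $f_\ell\le{\bf 1}(\ell\mid A)$ implies
$$\E\Sigma_J\le\frac1{J!}\Bigl(\sum_{\ell\le z}\frac1{\ell-1}\Bigr)^J\ll L^{-2}.$$
Now $z^J\le t^{1/3}$ when $t\ge y$, and $z^J\le(\log t)^{1/10}$ when $t\ge y_1$. Apply (\ref{bonf}) to each $\xi_p$ and to $\xi$, and compare the results by Lemma \ref{equi}(a). For $t\ge y_1$, and $(*)$ for $t\ge y$, we obtain
$$\sum_{p\le t}\E H_M(\xi_p)=c(M)\li t+O\Bigl(\frac t{(\log t)^3}+\frac t{L^2\log t}\Bigr).$$
Partial summation gives (\ref{recip}) with absolute error $O((\log y)^{-2}+L^{-1})$, and (\ref{big}) with absolute error $O(t^2/L^2+y_1^2)$. Both are acceptable by (\ref{clow}).
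\end{proof}

\begin{lemma}\label{upper}
$\displaystyle S(x)\le(1+O(\epsilon))\frac{x^2}{2\log x}\sum_{m\le x}\E\W(m).$
\end{lemma}
\begin{proof}
Call the last sum $W_0$. By (\ref{clow}), $1\le\sum_{m\le x}\E\V(m)/m^2\ll W_0\log L$. For $s\le x$,
\begin{equation}\label{cheb}
\sum_{n\le s}\V(n)\log n=\sum_{m\le s}\ \sum_{p^j\le s/m}\V(mp^j)\log p .
\end{equation}
The inner sum is $O(\V(m)s^2/m^2)$ by (\ref{kernel}). It follows that
$$\sum_{s/2<n\le s}\frac{\E\V(n)}{n^2}\ll\frac{W_0\log L}{\log x}\qquad(\sqrt x\le s\le x).$$

Now take expectations in (\ref{cheb}) with $s=x$. The range $m>x^{1-1/L}$ is covered by $O(L^{-1}\log x)$ dyadic intervals, so it contributes $O(x^2W_0L^{-1}\log L)$. For the other $m$, put $t=x/m\ge x^{1/L}$. The terms with $j\ge2$ or $p\mid m$ contribute $\ll\V(m)(t^{3/2}+t\log x)\ll\V(m)t^2/L$, which leads to the same total error. In the remaining terms,
$$\V(mp)=\frac{\V(m)(p-1)}{\gcd(p-1,\V(m)i_p)}\le\V(m)\,p\,H_{\V(m)}(\xi_p).$$
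Conditioning on $\V(m)$ and using (\ref{big}), we get
$$\sum_{n\le x}\E\V(n)\log n\le(\tfrac12+O(\epsilon))x^2W_0.$$
On discarding the terms with $n\le x/\log x$, we see that the left side is at least $(\log x-L)(S(x)-x^2/(\log x)^2)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lower}
$(*)$\quad $\displaystyle S(x)\ge(1+O(\epsilon))\,\zeta^{(g)}\frac{x^2}{2\log x}\,Z(x_0).$
\end{lemma}
\begin{proof}
Consider the integers $n=hmp$ with
$$h\le w,\qquad m\in\M(y,x_0),\quad m\le\sqrt x,\quad\omega(m)\le L^2,\qquad x_0<p\le t:=\frac x{hm}.$$
They are distinct, and $t\ge x^{1/3}$. Since $\V(n)\ge\V(mp)=\varphi(mp)\R(mp)$, we have
\begin{equation}\label{low1}
S(x)\log x\ge(1-L^{-1})\sum_{h,m,p}mp\log p\ \E\R(mp).
\end{equation}

Suppose first that $\R$ is replaced by $\X$. The primes $p\le x_0$ are negligible in (\ref{big}). So by (\ref{rec}) and (\ref{big}) the triple sum becomes
$$(1+O(\epsilon))\frac{x^2}2\sum_h\frac1{h^2}\sum_m\frac{\E\Y(m)}m.$$
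The sum over $h$ is $\zeta^{(g)}+O(1/w)$. Note that $Z(x_0)\ge c(1)\gg1/\log L$, so (\ref{tail}) lets us drop the condition on $\omega(m)$. We can also drop the condition $m\le\sqrt x$, because $\Y(qm)\le\Y(m)$ gives
$$\sum_{m\in\M(y,x_0)}\frac{\E\Y(m)}m\cdot\frac{\log m}{\log\sqrt x}\le\frac{2Z(x_0)}{\log x}\sum_{q\le x_0}\frac{\log q}q\ll\frac{Z(x_0)}{\log L}.$$
This produces the required main term.

It remains to bound the cost of the replacement. We have $\R(mp)=\X(mp)$ unless, for some $\ell>z$, one of the following occurs, where $p',p''$ denote distinct prime factors of $m$:
$$\ell\mid i_p,\qquad\ell\mid i_{p'},\qquad\ell\mid\gcd(p-1,p'-1),\qquad\ell\mid\gcd(p'-1,p''-1).$$
Let $m'$ be $m$ with the primes $p',p''$ that are involved removed. Then $\X(mp)\le\X(m')$, the variable $\X(m')$ is independent of the event in question, and $\sum_{m'}\E\X(m')/m'\ll Z(x_0)\log L$.

The sum of $p\log p$ is always $O(t^2)$. On the first event, taken over all $\ell$, its expectation is $O(t^2/z)$ by Lemma \ref{equi}(b). On the third it is $O(t^2/\ell)$ by Brun--Titchmarsh, since $\ell<x_0$. By Lemma \ref{equi}(b), the expected sum of $1/p'$ over the primes in the second event is $O(L/z+\log_2y/\log y)$. Lastly, the sum of $1/p'$ over $p'\le x$ with $p'\equiv1\pmod\ell$ is $O(L/\ell)$. The total cost in (\ref{low1}) is thus
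$$\ll x^2Z(x_0)\log L\,\Bigl(\frac Lz+\frac{\log_2y}{\log y}+\sum_{\ell>z}\frac{L^2}{\ell^2}\Bigr)\ll\epsilon x^2Z(x_0).$$
\end{proof}

\section{Key Factorization}

To close the gap between Lemmas \ref{upper} and \ref{lower}, we separate the large prime factors of an integer from the small ones. If $m$ is the product of the large ones, then $\V(m)$ is usually divisible by every small integer. When this happens, a small cofactor $h$ is redundant: $\V(mh)=\V(m)$. The next lemma plays the part of the submultiplicative inequality in \cite[Section 3]{Sch}. Let $\psi$ be the multiplicative function with
$$\psi(p^j)=\frac{\varphi(p^j)}{p^{2j}\gcd(\varphi(p^j),Q)}.$$

\begin{lemma}\label{sub}
We always have $\W(mh)\le\W(m)/h$. If $\gcd(m,h)=1$ and $Q\mid\V(m)$, then $\W(mh)\le\W(m)\psi(h)$. Moreover, the sum of $\psi(h)$ over the $y$-smooth $h$ coprime to $g$ is at most $(1+O(\epsilon))\zeta^{(g)}$.
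\end{lemma}
\begin{proof}
Since $c(\V(mh))\le c(\V(m))$, the first claim follows from (\ref{kernel}). The second holds because $\V(mh)$ divides $\V(m)\prod_{p^j\|h}\varphi(p^j)/\gcd(\varphi(p^j),Q)$.

For $p^j\le w$ we have $\psi(p^j)=p^{-2j}$. The $p^j>w$ with $j\ge2$ satisfy $\sum\psi(p^j)\le\sum p^{-j}\ll w^{-1/2}$. By the Euler product, it is therefore enough to prove that
\begin{equation}\label{sieve}
\sum_{w<p\le y}\frac1{p\gcd(p-1,Q)}\ll\epsilon.
\end{equation}
Let $d=\gcd(p-1,Q)$. The primes with $d>(\log L)^2$ contribute $O(\log_2y/(\log L)^2)$. Suppose $d\le(\log L)^2$, and write $p=dr+1$. Then $r$ has no prime factor $\ell\le\sqrt w$, for otherwise $d\ell$ would divide both $p-1$ and $Q$. By the upper bound sieve \cite[Theorem 2.2]{HR}, the number of such $p\le t$ is $O(t/(\varphi(d)\log w\log t))$ for $t\ge w$. These primes contribute
$$\ll\sum_d\frac1{d\varphi(d)}\cdot\frac{\log_2y}{\log w}\ll\epsilon$$
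to (\ref{sieve}).
\end{proof}

Next we show that divisibility by $Q$ is typical. For a fixed finite list $\Xi$ of pairs, put
$$\Gamma(\Xi)=\sum_{m\in\M(y_1,x)}\frac{\E\X(\Xi,m)}m,\qquad
\Gamma_d(\Xi)=\sum_{m\in\M(y_1,x)}\frac{\E[\X(\Xi,m)\,{\bf 1}(d\nmid M(\Xi,m))]}m.$$

\begin{lemma}\label{sat}
Uniformly in $\Xi$, we have $\Gamma_Q(\Xi)\ll L^{-1/5}\,\Gamma(\Xi)$.
\end{lemma}
\begin{proof}
Let $d=\ell^j\le w$ be a prime power. We claim that, whenever $d\nmid M$,
\begin{equation}\label{insert}
\sum_{y_1<p\le x}\frac{\E[H_M(\xi_p)\,{\bf 1}(d\mid\V(p))]}p\gg\frac L{d^2\log L}.
\end{equation}
Put $M'=\lcm(M,\ell^{j-1})$ and $M''=\ell M'$. The function $H_{M'}-H_{M''}$ equals $(1-1/\ell)H_{M'}$ when $d$ divides $A/I$, and vanishes otherwise. Hence
\begin{equation}\label{sandwich}
\frac12\,{\bf 1}(d\mid A/I)\prod_{q\le z}q^{-a_q}\ \le\ H_{M'}-H_{M''}\ \le\ {\bf 1}(d\mid A/I)\,H_M.
\end{equation}
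Let $s\ge0$ be least with $\ell^{s+1}\ge2C_0$, so that $\ell^s\le2C_0$. By Lemma \ref{model}(b), given $A$ we have $b_\ell\le s$ with probability at least $1/2$. Restricting to the event $a_\ell=j+s$, $b_\ell\le s$ gives
$$c(M')-c(M'')\ge\frac14\,\ell^{-2(j+s)}\prod_{q\le z}\beta_q\gg\frac1{d^2\log L}.$$
By (\ref{sandwich}) and (\ref{recip}), the sum in (\ref{insert}) is at least $(c(M')-c(M''))L/2-O(1)$. Since $d^2\le\sqrt L$, the claim follows. It remains true when any $L^2$ primes are omitted.

If $d\nmid M(\Xi,m)$ and $d\mid\V(p)$, then $p$ is the only prime factor of $mp$ for which $\V$ is divisible by $d$. So these products $mp$ are distinct. We keep only such products in $\Gamma(\Xi)$, with $\omega(m)\le L^2$. Using (\ref{rec}), (\ref{insert}) and (\ref{tail}), we find
$$\Gamma(\Xi)\gg\frac L{d^2\log L}\Bigl(\Gamma_d(\Xi)-O(\exp(-L))\X(\Xi)\Bigr).$$
As $\X(\Xi)\le\Gamma(\Xi)$, this gives $\Gamma_d(\Xi)\ll d^2L^{-1}(\log L)\Gamma(\Xi)$. Now sum over the prime powers $d\le w$.
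\end{proof}

\begin{corollary}\label{key}
$\displaystyle\sum_{n\le x}\E\W(n)\le(1+O(\epsilon))\,\zeta^{(g)}Z(x).$
\end{corollary}
\begin{proof}
Write $n=mhh'$ with pairwise coprime factors, where $m\in\M(y,x)$, the factor $h$ is $y$-smooth, and $h'$ is squarefull with all prime factors above $y$. Then $\W(n)\le\W(mh)/h'$ and $\sum1/h'=1+O(1/y)$. Also $\W(m)\le\Y(m)/m\le\X(m)/m$. By Lemma \ref{sub}, the event $Q\mid\V(m)$ contributes at most $(1+O(\epsilon))\zeta^{(g)}Z(x)$.

On the complementary event we use $\sum_h\W(mh)\le\W(m)\sum_h1/h\ll(\log L)^3\,\X(m)/m$. Apply Lemma \ref{sat}, conditionally on the list $\Xi$ formed by the prime factors of $m$ up to $y_1$. The contribution is
$$\ll L^{-1/5}(\log L)^3\sum_{m\in\M(y,x)}\frac{\E\X(m)}m\ll L^{-1/5}(\log L)^4Z(x).$$
\end{proof}

\section{Estimating $Z(x)$}

Before comparing $Z$ with $F$, we need to know how fast $F$ grows.

\begin{lemma}\label{growth}
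In case C, formula (\ref{euler}) holds. If $\kappa$ is defined by $\kappa\log\kappa=BL$, then
\begin{equation}\label{logF}
\log F_C(L)=\kappa+\frac\kappa{\log\kappa}+O\Bigl(\frac\kappa{(\log\kappa)^2}\Bigr).
\end{equation}
In all three cases, $F(t)\gg1$ and $F'(t)/F(t)\ll1/\log t$ for large $t$.
\end{lemma}
\begin{proof}
Fix $\ell$, and let $\mu=\max_{i\le k}a_{i\ell}$. Reweight the law of each $a_{i\ell}$ by $\ell^{-a_{i\ell}}/\beta_\ell$, and write $\PP',\E'$ for the result. The $a_{i\ell}$ are still independent, and for $j\ge1$
\begin{equation}\label{eta}
\eta_j:=\PP'(a_{i\ell}\ge j)=\frac{\ell^{2-2j}}{\ell^2-\ell-1}\in[\ell^{-2j},\,4\ell^{-2j}].
\end{equation}
In case C, the factor of $\rho_k$ at $\ell$ is $\beta_\ell^kU_\ell$, where
$$U_\ell=\E'\ell^\mu=1+\sum_{j\ge1}\varphi(\ell^j)\bigl(1-(1-\eta_j)^k\bigr).$$
This proves (\ref{euler}).

From $k\eta-k^2\eta^2\le1-(1-\eta)^k\le k\eta$ we get $1\le U_\ell\le1+2k$ and $U_\ell=(1+k/\ell)(1+O(k/\ell^2))$. Use the first estimate for $\ell\le k^{2/3}$ and the second for larger $\ell$. Since
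$$\beta_\ell=\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac1{(\ell-1)^2(\ell+1)}\Bigr),$$
the prime number theorem gives $\sum_{\ell\le k}\log\beta_\ell=\log(B/\log k)+O((\log k)^{-2})$. Thus, for $k\ge2$,
$$\log\rho_k=k\log\frac B{\log k}+\sum_\ell f(\ell/k)+O\Bigl(\frac k{(\log k)^2}\Bigr),\qquad
f(t)=\log\Bigl(1+\frac1t\Bigr)-\frac{{\bf 1}(t>1)}t.$$
We have $\int_0^\infty f(t)\,dt=1$, so by the prime number theorem the last sum is $k/\log k+O(k/(\log k)^2)$. Stirling's formula now gives
\begin{equation}\label{term}
\log\frac{\rho_kL^k}{k!}=k\Bigl(1+\log\frac{\kappa\log\kappa}{k\log k}+\frac1{\log k}\Bigr)+O\Bigl(\frac k{(\log k)^2}\Bigr).
\end{equation}
By (\ref{tail}), $\log F_C(L)$ is within $O(\log L)$ of the largest of these numbers. They are negative for $k>10\kappa$. For $k\le\kappa/(\log\kappa)^2$ they are at most $\kappa/2$, because $\rho_k\le1$. For $k=t\kappa$ in the remaining range, (\ref{term}) equals
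$$\kappa\,t(1-\log t)\Bigl(1+\frac1{\log\kappa}\Bigr)+O\Bigl(\frac\kappa{(\log\kappa)^2}\Bigr).$$
The main term is largest at $t=1$, and (\ref{logF}) follows.

In every case $\PP(\ell\mid I)\ll\ell^{-2}$ by Lemma \ref{model}. So $I$ is almost surely an integer, and $\rho_1=\E(1/I)>0$. Also $\rho_1\le F(t)\le F_C(t)$. Since $F$ has nonnegative coefficients, $\log F(t)$ is a convex function of $\log t$. Hence $tF'(t)/F(t)\le\log F({\rm e}t)-\log F(t)\ll t/\log t$.
\end{proof}

The pieces can now be assembled.

\begin{theorem}\label{main}
In cases C and U, and under GRH in case G,
$$S(x)=\Bigl(1+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr)\Bigr)\frac{\zeta^{(g)}}2\,\frac{x^2}{\log x}\,F(\log_2x).$$
The upper bound holds unconditionally in case G as well. In cases C and U the constant $\zeta^{(g)}/2$ is $\pi^2/12$.
\end{theorem}
\begin{proof}
In view of Lemmas \ref{upper} and \ref{lower} and Corollary \ref{key}, we must show that
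$$(*)\quad Z(x_0)\ge(1+O(\epsilon))F(L),\qquad\text{and unconditionally}\quad Z(x)\le(1+O(\epsilon))F(L).$$

Define $\tilde\rho_k$ and $\tilde F$ like $\rho_k$ and $F$, with $\X$ in place of $\R$. For $k$ model pairs, $\R/\X$ is independent of $\X$ by Lemma \ref{model}(c). This ratio is 1 unless some $\ell>z$ divides one of the $I_i$ or two of the $A_i$, an event of probability $O(k^2/z)$. Hence $\tilde\rho_k(1-O(k^2/z))\le\rho_k\le\tilde\rho_k$. With (\ref{tail}), this gives
\begin{equation}\label{Ftilde}
\tilde F(L)=(1+O(1/L))F(L).
\end{equation}

By (\ref{rec}), $\E\Y(m)=\E\X(\xi,m)$ for an independent model pair $\xi$. Consequently
\begin{equation}\label{tuples}
Z(t)=\sum_{k\ge0}\frac1{k!}\sum_{\substack{y<p_1,\dots,p_k\le t\\ \text{distinct}}}\frac{\E\X(\xi,\xi_{p_1},\dots,\xi_{p_k})}{p_1\cdots p_k}.
\end{equation}
We replace the primes by model pairs one at a time.

For the lower bound take $t=x_0$ and $k\le L^2$. Fix all the primes but one, and condition on the list $\Xi$ of all the other entries. The requirement of distinctness removes at most $L^2/y$ from the sum (\ref{recip}). So (\ref{rec}), (\ref{recip}) and (\ref{clow}) give
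$$\sum_p\frac{\E\X(\Xi,\xi_p)}p\ge L'\,\E\X(\Xi,\xi'),\qquad L'=\log_2x_0-\log_2y-C_1,$$
where $\xi'$ is a new model pair and $C_1$ is a large constant. After $k$ such steps, the inner sum of (\ref{tuples}) is seen to be at least $\tilde\rho_{k+1}(L')^k$. Therefore $Z(x_0)\ge F(L')-O(\exp(-L))$. Since $L-L'\ll\log_2L$, Lemma \ref{growth} gives $F(L')=(1+O(\epsilon))F(L)$. This proves the lower bound.

For the upper bound, the primes up to $y_1$ need separate treatment, because (\ref{recip}) is conditional in that range. Let $L_1=\log_2y_1-\log_2y$ and $L_2=L-\log_2y_1$. We claim that, for every fixed list $\Xi$,
\begin{equation}\label{medium}
\sum_{y<p\le y_1}\frac{\E\Gamma(\Xi,\xi_p)}p\le(L_1+C_1)\,\E\Gamma(\Xi,\xi').
\end{equation}
Grant this for the moment. We have $Z(x)=\sum_{m'\in\M(y,y_1)}\E\Gamma(\xi,m')/m'$. Write the integers as ordered tuples of primes, as in (\ref{tuples}). Replace the primes of $m'$ using (\ref{medium}), and then the primes above $y_1$ using (\ref{recip}). At each step distinctness may be dropped after conditioning, since all terms are nonnegative. We obtain
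$$Z(x)\le\sum_{j,k\ge0}\tilde\rho_{j+k+1}\frac{(L_1+C_1)^j}{j!}\frac{(L_2+C_1)^k}{k!}=\tilde F(L-\log_2y+2C_1)\le\tilde F(L),$$
and (\ref{Ftilde}) gives the upper bound.

Only (\ref{medium}) is left. Let $c_0(M)=\E H_M(A,1)$, which is the value of $c(M)$ in case C. We have $H_M(\xi_p)\le H_M(p-1,1)$, and Lemma \ref{one} is unconditional in case C. So the left side of (\ref{medium}) is at most
\begin{equation}\label{czero}
(L_1+O(1))\sum_{m\in\M(y_1,x)}\frac{\E[\X(\Xi,m)\,c_0(M(\Xi,m))]}m.
\end{equation}
With $c$ in place of $c_0$, this sum would be exactly $\E\Gamma(\Xi,\xi')$.

Now $H_M(A,1)=H_M(A,I)$ unless $\ell^{v_\ell(M)+1}\mid A$ and $\ell\mid I$ for some $\ell$. If $Q\mid M$, then $\ell^{v_\ell(M)+1}\ge\max(\ell,w)$, so Lemma \ref{model} and (\ref{clow}) give
$$c_0(M)-c(M)\ll\sum_\ell\frac1{\ell\max(\ell,w)}\ll\frac{\log w}w\ll L^{-1/5}c(M).$$
The event $Q\nmid M(\Xi,m)$ contributes at most $\Gamma_Q(\Xi)$ to the sum in (\ref{czero}). By Lemma \ref{sat} and (\ref{clow}), this is $O(L^{-1/5}\log L)\,\E\Gamma(\Xi,\xi')$. Since $L_1\le(\log L)^3$, the claim (\ref{medium}) follows.
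\end{proof}

We have $\log\kappa=\log L-\log_2L+\log B+O(\epsilon)$. Substituting this into (\ref{logF}) gives an elementary sharpening of (\ref{old}).

\begin{corollary}\label{second}
$$S_C(x)=\frac{x^2}{\log x}\exp\Biggl(\frac{B\log_2x}{\log_3x}\biggl(1+\frac{\log_4x+1-\log B}{\log_3x}+O\Bigl(\frac{(\log_4x)^2}{(\log_3x)^2}\Bigr)\biggr)\Biggr).$$
\end{corollary}

\section{Comparing the Three Means}

The order of a unit falls short of $\lambda(n)$ at a prime $\ell$ mainly when just one prime factor of $n$ supplies the highest power of $\ell$ in $\lambda(n)$. In the model with $k$ prime factors, this turns out to be typical when $\lfloor\log k/\log\ell\rfloor$ is odd. That condition selects about half of the sum $\sum_{\ell\le k}1/\ell$, which explains the exponent below.

\begin{theorem}\label{compare}
We have
$$\frac{S_U(x)}{S_C(x)}=\frac{(\log_4x)^{O(1)}}{\sqrt{\log_3x}}.$$
The same estimate holds for $S_G(x)/S_C(x)$ under GRH, and it holds unconditionally as an upper bound.
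\end{theorem}
\begin{proof}
Let $\rho_k$ refer to case U or G, and $\rho_k^C$ to case C. It suffices to show that
\begin{equation}\label{ratio}
\log(\rho_k/\rho_k^C)=-\tfrac12\log_2k+O(\log_3k)\qquad(k\to\infty).
\end{equation}
Indeed, the terms with $k\le\sqrt L$ or $k>L^2$ contribute at most $\exp(O(\sqrt L\log L))$ to either of $F(L)$ and $F_C(L)$. By (\ref{logF}) this is $O(F_C(L)/L)$. The other terms have $\log k\asymp\log L$, so Theorem \ref{main} gives the result.

By Lemma \ref{model}(c), $\rho_k/\rho_k^C=r_{\cal B}\prod_{\ell\notin{\cal B}}r_\ell$, where each factor is a ratio of local expectations. Given $A_1,\dots,A_k$, choose for each $\ell\in{\cal B}$ an index $i$ that maximizes $a_{i\ell}$. By Lemma \ref{model}(b), with conditional probability at least $1/2$ all the corresponding $b_{i\ell}$ are below a suitable constant. Hence $r_{\cal B}\asymp1$.

Now fix $\ell\notin{\cal B}$, and use the notation from the proof of Lemma \ref{growth}. Let ${\cal U}$ be the event that the maximum $\mu$ is attained only once, and let
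$$\pi_\ell=\E'[\ell^\mu\,{\bf 1}({\cal U})]/U_\ell.$$
If $\mu\ge1$ is attained $N$ times, then $\max_i(a_{i\ell}-b_{i\ell})<\mu$ with conditional probability $\ell^{-N}$. In that event the local factor of (\ref{Rdef}) is divided by at least $\ell$. Therefore $r_\ell=1-\pi_\ell/\ell+O(\ell^{-2})$ and $r_\ell\ge1/2$, so
\begin{equation}\label{pisum}
\log(\rho_k/\rho_k^C)=-\sum_\ell\frac{\pi_\ell}\ell+O(1).
\end{equation}

Write $k=\tau\ell^{2\nu}$, with $\nu\ge0$ an integer and $1\le\tau<\ell^2$. By (\ref{eta}),
\begin{align*}
U_\ell&\ge\max_j\ell^j\,\PP'(\mu\ge j)\gg\ell^\nu\max(1,\tau/\ell),\\
\pi_\ell U_\ell&\le\sum_{j\ge1}\ell^j\,k\eta_j\exp(-k\eta_j/2)\ll\ell^\nu(1/\tau+\tau/\ell),\\
(1-\pi_\ell)U_\ell&\le\ell^\nu+\sum_{j>\nu}\ell^j(k\eta_j)^2\ll\ell^\nu(1+\tau^2/\ell^3).
\end{align*}
The first line uses $j=\nu$ and $j=\nu+1$. In the second, the two terms come from $j\le\nu$ and $j>\nu$. It follows that
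$$\pi_\ell\ll1/\tau+\tau/\ell,\qquad1-\pi_\ell\ll\ell/\tau+\tau/\ell^2.$$
Let $\theta=\log k/\log\ell$, and let $\|\theta\|$ be its distance to the nearest integer. Using the first bound when $\tau<\ell$ and the second otherwise, we get
\begin{equation}\label{parity}
\pi_\ell={\bf 1}(\lfloor\theta\rfloor\text{ is odd})+O(\ell^{-\|\theta\|}).
\end{equation}
For $\ell>k$ we use instead $\pi_\ell\le\sum_j\ell^jk\eta_j\ll k/\ell$, so these primes contribute $O(1)$ to (\ref{pisum}).

Put $T=\log k$ and $n_0=\lfloor T/(\log T)^3\rfloor$. The primes with $\theta\ge n_0$ have $\log\ell\ll(\log T)^3$, so they contribute $O(\log_2T)$. The prime number theorem with its classical error term gives
$$\sum_{\theta_1\le\theta<\theta_2}\frac1\ell=\log\frac{\theta_2}{\theta_1}+O(T^{-2})\qquad(1\le\theta_1<\theta_2\le n_0).$$
Hence the main term of (\ref{parity}) contributes
$$\sum_{n<n_0,\ n\text{ odd}}\log\Bigl(1+\frac1n\Bigr)+O(1)=\frac12\log T+O(\log_2T).$$
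For the error term, consider $n\le\theta<n+1$ with $1\le n<n_0$, and let $\alpha=\sqrt{(n+1)/T}$. The primes with $\|\theta\|\le\alpha$ have reciprocal sum $O(\alpha/n+T^{-2})$. The others satisfy $\ell^{-\|\theta\|}\le\exp(-1/\alpha)\le\alpha$. The total error is thus
$$\ll\sum_{n<n_0}\Bigl(\frac1{\sqrt{nT}}+\frac1{T^2}\Bigr)\ll1.$$
Substituting these estimates into (\ref{pisum}) proves (\ref{ratio}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} V. I. Arnold, Number-theoretical turbulence in Fermat--Euler arithmetics and large Young diagrams geometry statistics. {\sl J. Math. Fluid Mech.} {\bf 7} (2005), S4--S50.
\bibitem{BMR} A. Bostan, A. Marynych and K. Raschel, On the least common multiple of several random integers. arXiv:1901.03002.
\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz, Carmichael's lambda function. {\sl Acta Arith.} {\bf 58} (1991), 363--385.
\bibitem{HR} H. Halberstam and H.-E. Richert, Sieve Methods. Academic Press (1974).
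\bibitem{Hooley} C. Hooley, On Artin's conjecture. {\sl J. Reine Angew. Math.} {\bf 225} (1967), 209--220.
\bibitem{Kim} S. Kim, On the order of $a$ modulo $n$, on average. arXiv:1509.03768.
\bibitem{KP} P. Kurlberg and C. Pomerance, On a problem of Arnold: the average multiplicative order of a given integer. {\sl Algebra Number Theory} {\bf 7} (2013), 981--999, arXiv:1108.5209.
\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem. In {\sl Algebraic Number Fields}, Academic Press (1977), 409--464.
\bibitem{LS} F. Luca and I. E. Shparlinski, Average multiplicative orders of elements modulo $n$. {\sl Acta Arith.} {\bf 109} (2003), 387--411.
\bibitem{Sch} E. Schmutz, The expected order of a random unitary matrix (preliminary version). arXiv preprint, September 2006.
\bibitem{Serre} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev. {\sl Publ. Math. IH\'ES} {\bf 54} (1981), 123--201.
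\bibitem{Shp} I. E. Shparlinski, On some dynamical systems in finite fields and residue rings. {\sl Discrete Contin. Dyn. Syst.} {\bf 17} (2007), 901--917.
\bibitem{Stong} R. Stong, The average order of a matrix. {\sl J. Combin. Theory Ser. A} {\bf 64} (1993), 337--343.
\bibitem{Wag} S. S. Wagstaff, Jr., Pseudoprimes and a generalization of Artin's conjecture. {\sl Acta Arith.} {\bf 41} (1982), 141--150.
\bibitem{Wirsing} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. {\sl Math. Ann.} {\bf 143} (1961), 75--102.
\end{thebibliography}
\end{document}
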